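\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mr}{\mathring}

\begin{document}

\title[A short proof of the hyperboloidal positive mass theorem]
{A short proof of the positive mass theorem for hyperboloidal initial data in dimension three}
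\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the positive mass theorem, including rigidity, for three-dimensional asymptotically hyperbolic ``hyperboloidal'' initial data. Witten's argument is reduced to calculus with $2\times 2$ matrices and one application of the Fredholm alternative. When the energy vanishes, the embedding into Minkowski spacetime is the primitive of an explicit closed 1-form.
\end{abstract}


\maketitle

\section{Introduction}\label{secIntro}

An isolated gravitating system made of reasonable matter should have nonnegative total energy, and the energy should vanish only if spacetime is flat. The positive mass theorem makes this precise for initial data sets $(M,g,K)$ obeying the dominant energy condition. For asymptotically Euclidean data there are two classical proofs. Schoen and Yau \cite{SY1}, \cite{SY2} used minimal surfaces and the Jang equation, while Witten \cite{Witten} used a Dirac equation, whose analysis was completed by Parker and Taubes \cite{PT}.

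This paper is about data modeled on the unit hyperboloid in Minkowski spacetime, so that $g$ tends to the hyperbolic metric and $K-g$ tends to zero at infinity. Witten's method was brought to the case $K=g$ by Min-Oo \cite{MinOo}, Andersson and Dahl \cite{AD}, Wang \cite{Wang}, and Chru\'sciel and Herzlich \cite{CH}. For general $K$ see Reula and Tod \cite{RT}, Chru\'sciel, Jezierski and \L\k{e}ski \cite{CJL}, Zhang \cite{Zhang}, and Maerten \cite{Maerten}. Hirsch, Jang and Zhang \cite{HJZ} give a complete account for spin manifolds, and they also settle the case of a null mass vector.

The method of Schoen and Yau was carried over to this setting by Sakovich \cite{Sakovich} in dimension three. Her proof combines a density theorem \cite{DS}, the construction and asymptotic analysis of a solution of the Jang equation, several conformal deformations, and the Riemannian positive mass theorem. It was extended to dimensions below eight by Lundberg \cite{Lundberg} and to all dimensions by Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ}; see also Tsang \cite{Tsang}. A third approach, through level sets of spacetime harmonic functions, is described in \cite{BHKKZ} for 3-manifolds with $H_2(M;\mathbb{Z})=0$.

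Our aim is to prove the following result with as few tools as possible.

\begin{theorem}\label{thMain}
Suppose that $(M,g,K)$ is an asymptotically hyperbolic initial data set of dimension three and of type $(l,\beta,\tau,\tau_0)$, where $l\geq 2$, $0\leq\beta<1$, $\tau>\frac32$ and $\tau_0>0$. If $\mu\geq |J|_g$, then its mass vector satisfies $E\geq|\vec P|$. If moreover $E=0$, then $(M,g)$ is isometric to an entire spacelike graph in Minkowski spacetime whose second fundamental form is $K$.
\end{theorem}

This contains the main theorem of \cite{Sakovich}, which requires $l\geq 6$ and, in the second assertion, Wang's asymptotics. As in that paper, $M$ need not be orientable.

The shortest earlier proofs that we know are the spinor proofs, and the closest to ours are those in \cite{Maerten} and \cite{HJZ}. In addition to Witten's identity, such a proof has three substantial parts. We replace each of them by a brief direct argument.

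\begin{enumerate}
\item \emph{Solving the Witten equation.} The customary theory works in a completion of the test spinors, which is controlled by a weighted Poincar\'e inequality, see \cite{BC}. We use neither weights nor a Poincar\'e inequality. On two-component spinors the operator is $\cD_0-\frac12\tr^gK$, where $\cD_0$ is skew-adjoint. Since $\tr^gK\to3$, this is a compact perturbation of the invertible operator $\cD_0-\frac32$, and only injectivity is left to check.

\item \emph{Recovering the mass.} One usually determines the Killing spinors of the model and transplants them by identifying the spinor bundles of two metrics. We regard a point of the hyperboloid as a positive $2\times2$ matrix $X$. Then $X^{1/2}$ supplies the frame, the connection and all parallel spinors at once, and the mass integrand is read off from one product of matrix valued 1-forms.

\item \emph{Rigidity.} The usual route leads from parallel spinors to the Gauss and Codazzi equations and the fundamental theorem of hypersurface theory \cite{Nardmann}, or to a Killing development \cite{BeigChrusciel}, \cite{HJZ}. We write down the differential of the embedding instead.
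\end{enumerate}

The resulting proof relies only on textbook facts: the structure equations, the parallelizability of orientable 3-manifolds, interior elliptic regularity, Rellich's lemma and the Fredholm alternative. No positive mass theorem or density theorem is used.

What we contribute is this shortening. For orientable $M$ the theorem itself is contained in \cite{HJZ}, and the underlying principle is Witten's. Our $\bC^2$-valued functions are spinors written in a global frame, so this is not a non-spinor proof, and it says nothing about the Jang equation. The connection is Sen's \cite{Sen}, and the 2-form in Proposition \ref{propWitten} is Nester's \cite{Nester}. For $K=g$ the operator is exactly $\cD_0-\frac32$, the one used in \cite{MinOo}, \cite{AD} and \cite{Wang}. Our injectivity argument adapts one in \cite{PT}, and Hermitian matrices encode the mass also in \cite{Maerten}. The formula for the embedding is of the same type as the spinor representation formulas for surfaces \cite{Friedrich}, \cite{Bayard}, and the final covering argument is close to that of \cite{Nardmann}.

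In Section \ref{secPrelim} we fix notation and describe the model. Section \ref{secMass} expresses the mass as a volume integral, and in Section \ref{secExistence} we solve the Witten equation. The two assertions of Theorem \ref{thMain} are proven in Sections \ref{secPositivity} and \ref{secRigidity}. Two local computations are carried out in Appendix \ref{appLocal}.

\section{Preliminaries}\label{secPrelim}

\subsection{Initial data sets}

An \emph{initial data set} $(M,g,K)$ is a connected complete Riemannian 3-manifold without boundary together with a symmetric 2-tensor $K$. We set
\[
2\mu=\scal^g+(\tr^gK)^2-|K|_g^2,\qquad J=\divg^gK-d(\tr^gK),
\]
and call $\mu\geq|J|_g$ the \emph{dominant energy condition}.

Let $\bH^3$ be the hyperboloid $x^0=\sqrt{1+r^2}$ in Minkowski spacetime, where $r=|(x^1,x^2,x^3)|$. Its metric is $b=\frac{dr^2}{1+r^2}+r^2g_{\bS^2}$, with Levi-Civita connection $\mr\nabla$. The restrictions of $x^0,\dots,x^3$ to $\bH^3$ are denoted by $V_{(0)},\dots,V_{(3)}$, and their span by $\cN$.

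\begin{definition}\label{defAH}
An initial data set is \emph{asymptotically hyperbolic of type} $(l,\beta,\tau,\tau_0)$ if $g\in C^{l,\beta}$, $K\in C^{l-1,\beta}$, and a chart identifies the complement of a compact set with the end $\{r>R\}$ of $\bH^3$ in such a way that
\[
e:=g-b\in C^{l,\beta}_\tau,\qquad \eta:=K-g\in C^{l-1,\beta}_\tau,\qquad \mu,J\in C^{l-2,\beta}_{3+\tau_0}.
\]
\end{definition}

These are the weighted H\"older spaces of \cite{DS}. All we need is that $g\in C^2$, $K\in C^1$, and
\begin{equation}\label{eqDecay}
|e|_b+|\mr\nabla e|_b+|\eta|_b=O(r^{-\tau}),\qquad |\mu|+|J|_b=O(r^{-3-\tau_0}).
\end{equation}
The volume element of the end is comparable to $r\,dr\,d\mu^{\bS^2}$. Thus $r^{-p}$ is integrable there if and only if $p>2$.

Put $h=e+2\eta$. For $V\in\cN$ the \emph{mass functional} is
\begin{equation}\label{eqMass}
\begin{split}
H(V)&=\lim_{\rho\to\infty}\int_{\{r=\rho\}}\bU(V)(\nu)\,d\mu^b,\\
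\bU(V)&=V(\divg^be-d\tr^be)+(\tr^bh)\,dV-h(\mr\nabla V,\cdot),
\end{split}
\end{equation}
where $\nu$ is the outward $b$-unit normal.\footnote{This is the functional of \cite{DS}, \cite{HJZ} and \cite{HKLZ}. In \cite{DS} it is written with $\tr^be$ in place of $\tr^bh$, because there $\eta$ stands for $(K-g)-\tr^g(K-g)\,g$. The defining display in the arXiv version of \cite{Sakovich} is to be read in the same way: it is \eqref{eqMass} that gives the formula for the energy under Wang's asymptotics used throughout that paper.} The \emph{mass vector} $(E,\vec P)$ is defined by $16\pi E=H(V_{(0)})$ and $16\pi P_j=H(V_{(j)})$.

If $M$ is not orientable, we pass to its orientable double cover. As $\{r>R\}$ is simply connected, the cover has two copies of this end. We single out one and call it \emph{the} end. About the other we only use that $\mu$ and $J$ are bounded and that $\tr^gK\to3$. So from now on $M$ is orientable.

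\subsection{The Sen connection}

Indices run from 1 to 3, repeated indices are summed, $i=\sqrt{-1}$, and $\dagger$ is the conjugate transpose. The Pauli matrices $\sigma_j$ are Hermitian and trace-free, and
\begin{equation}\label{eqPauli}
\sigma_j\sigma_k=\delta_{jk}+i\epsilon_{jkm}\sigma_m.
\end{equation}
We identify Minkowski spacetime with the space of Hermitian matrices $Z=x^0+x^j\sigma_j$, the metric being the quadratic form $-\det Z$. If $\det S=1$, then $Z\mapsto S^\dagger ZS$ is a Lorentz transformation.

Let $f_j$ be a positively oriented $g$-orthonormal frame, with coframe $\theta^j$ and connection forms $\omega_{jk}=g(\nabla f_k,f_j)$. Define trace-free matrix valued 1-forms
\[
\theta=\theta^j\sigma_j,\qquad \kappa=K_{jk}\theta^j\sigma_k,\qquad \Gamma=\tfrac14\omega_{jk}\sigma_j\sigma_k,\qquad A=\Gamma-\tfrac12\kappa.
\]
Here $\theta$ and $\kappa$ are Hermitian, $\Gamma$ is skew-Hermitian, and \eqref{eqPauli} gives
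\begin{equation}\label{eqCommutator}
[\Gamma,\sigma_k]=\omega_{jk}\sigma_j.
\end{equation}

\begin{lemma}\label{lemStructure}
$A$ is the only trace-free matrix valued 1-form such that
\begin{equation}\label{eqStructure}
A+A^\dagger=-\kappa,\qquad d\theta=A^\dagger\wedge\theta-\theta\wedge A.
\end{equation}
\end{lemma}

\begin{proof}
The trace-free solutions of the first equation are $\frac14\omega'_{jk}\sigma_j\sigma_k-\frac12\kappa$, with $\omega'_{jk}$ real and antisymmetric. We have $\kappa\wedge\theta-\theta\wedge\kappa=2K_{jk}\theta^j\wedge\theta^k=0$. Hence, by \eqref{eqCommutator} for $\omega'$, the second equation says that $d\theta^j=-\omega'_{jk}\wedge\theta^k$. This is Cartan's first structure equation, which holds exactly when $\omega'=\omega$.
\end{proof}

For a $\bC^2$-valued function $\psi$ we set
\[
D\psi=d\psi+A\psi,\qquad D_j\psi=D\psi(f_j),\qquad \cD\psi=\sigma_jD_j\psi.
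\]
The equations \eqref{eqStructure} become the product rules
\begin{align}
d(\phi^\dagger\psi)&=(D\phi)^\dagger\psi+\phi^\dagger D\psi+\phi^\dagger\kappa\psi,\label{eqRule1}\\
d(\phi^\dagger\theta)&=(D\phi)^\dagger\wedge\theta-\phi^\dagger\theta\wedge A.\label{eqRule2}
\end{align}
Since $K_{jk}\sigma_j\sigma_k=\tr^gK$, we have
\begin{equation}\label{eqSplit}
\cD=\cD_0-\tfrac12\tr^gK,\qquad\text{where}\quad \cD_0\psi=\sigma_j\bigl(f_j\psi+\Gamma(f_j)\psi\bigr).
\end{equation}
By \eqref{eqCommutator}, the divergence of $(\phi^\dagger\sigma_j\psi)f_j$ is $(\cD_0\phi)^\dagger\psi+\phi^\dagger\cD_0\psi$. So $\cD_0$ is skew-symmetric in $L^2$.

We call $\psi$ \emph{parallel} if $\psi\in H^1_{loc}$ and $D\psi=0$. For a $C^2$ frame $A$ is $C^1$, so such a $\psi$ is $C^2$ by bootstrapping $d\psi=-A\psi$. It solves a linear ordinary differential equation along every curve, and therefore vanishes either everywhere or nowhere.

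\subsection{The model and the choice of frame}\label{secModel}

The position $X=V_{(0)}+V_{(j)}\sigma_j$ of a point of $\bH^3$ is a positive definite matrix with $\det X=1$. Set
\[
S=X^{1/2},\qquad \mr\theta=S^{-1}\,dX\,S^{-1},\qquad \mr A=-dS\,S^{-1}.
\]
Both forms are trace-free because $\det S=1$. Moreover, $\mr\theta$ is Hermitian and $-\det\mr\theta(v)=-\det dX(v)=b(v,v)$. Hence $\mr\theta=\mr\theta^j\sigma_j$, where $\mr\theta^j$ is the coframe of a $b$-orthonormal frame $\mr f_j$. We orient $\bH^3$, and through the end also $M$, by this frame. Differentiating $X=S^2$ and $dX=S\mr\theta S$ we find
\[
\mr A+\mr A^\dagger=-\mr\theta,\qquad d\mr\theta=\mr A^\dagger\wedge\mr\theta-\mr\theta\wedge\mr A.
\]
By Lemma \ref{lemStructure}, $\mr A$ is the form $A$ of the data $(\bH^3,b,b)$ in the frame $\mr f_j$.

For $u\in\bC^2$ let $V_u=u^\dagger Xu\in\cN$. Directly from the definitions,
\begin{equation}\label{eqModel}
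(d+\mr A)(Su)=0,\qquad |Su|^2=V_u,\qquad (Su)^\dagger\mr\theta\,(Su)=dV_u.
\end{equation}
The eigenvalues of $X$ are $(\sqrt{1+r^2}+r)^{\pm1}$, so for $r\geq1$ we have
\begin{equation}\label{eqGrowth}
(3r)^{-1}|u|^2\leq|Su|^2\leq 3r|u|^2.
\end{equation}

On the end, regard $e$ as a $b$-symmetric endomorphism and put $B=(1+e)^{-1/2}$. Then $B\mr f_j$ is a $g$-orthonormal frame. On the other hand, closed orientable 3-manifolds are parallelizable \cite{Stiefel}, and $M$ is an open subset of one, obtained by capping off the ends. So $M$ has a global positively oriented orthonormal frame. On the end the two frames differ by a map into $SO(3)$, which is null-homotopic because $\pi_2(SO(3))=0$. We may therefore fix a global $C^2$ frame $f_j$ that equals $B\mr f_j$ for large $r$.

Finally, we fix a smooth function $\chi$ which vanishes outside $\{r>R+1\}$ and equals 1 for large $r$, and we set $\psi_u=\chi Su$.

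\section{The mass as a volume integral}\label{secMass}

In this section we prove Witten's identity and evaluate its boundary term. Let $\cR=\frac12(\mu-J_j\sigma_j)$. This Hermitian matrix is bounded on $M$, and its eigenvalues are $\frac12(\mu\pm|J|_g)$. The dominant energy condition thus says that $\cR\geq0$. We define
\[
w(\phi,\psi)=(D_j\phi)^\dagger D_j\psi-(\cD\phi)^\dagger\cD\psi+\phi^\dagger\cR\psi,
\qquad W(\phi,\psi)=\int_Mw(\phi,\psi)\,d\mu^g.
\]
Note that $w$ is a Hermitian form.

\begin{proposition}\label{propWitten}
If $\phi$ and $\psi$ are $C^2$, then $d(i\phi^\dagger\theta\wedge D\psi)=w(\phi,\psi)\,d\mu^g$.
\end{proposition}

\begin{proof}
Let $F=dA+A\wedge A$, so that $d(D\psi)+A\wedge D\psi=F\psi$. By \eqref{eqRule2},
\[
d(i\phi^\dagger\theta\wedge D\psi)=i(D\phi)^\dagger\wedge\theta\wedge D\psi-i\phi^\dagger\theta\wedge F\psi.
\]
As $i\epsilon_{jmk}\sigma_m=\delta_{jk}-\sigma_j\sigma_k$, the first term on the right gives the first two terms of $w$. The last term is accounted for by $\theta\wedge F=i\cR\,d\mu^g$, see Lemma \ref{lemCurvature}.
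\end{proof}

Write $\|\cdot\|$ for the $L^2$ norm, and let $\cH\subset L^2\cap H^1_{loc}$ be the completion of $C^\infty_c(M,\bC^2)$ in the norm $\|\phi\|+\|D\phi\|$. The form $W$ is continuous on $\cH$, and it vanishes on $C^\infty_c$ by Stokes' theorem. Hence it vanishes on $\cH$, that is,
\begin{equation}\label{eqBochner}
\|\cD\phi\|^2=\|D\phi\|^2+\int_M\phi^\dagger\cR\phi\,d\mu^g\qquad\text{for all }\phi\in\cH.
\end{equation}

\begin{proposition}\label{propMass}
For every $u\in\bC^2$ and $\phi\in\cH$ we have $D\psi_u\in L^2$ and
\[
W(\psi_u+\phi,\psi_u+\phi)=\tfrac14H(V_u)=4\pi\,u^\dagger(E+P_j\sigma_j)u.
\]
\end{proposition}

\begin{proof}
For large $r$ write $a=A-\mr A=a_{jk}\mr\theta^j\sigma_k$. Lemma \ref{lemExpansion} states that, with components taken in the frame $\mr f_j$,
\begin{equation}\label{eqExpansion}
a_{jk}=-\tfrac14h_{jk}+\tfrac i4\epsilon_{kpq}\mr\nabla_qe_{pj}+O(r^{-2\tau}).
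\end{equation}
By \eqref{eqModel} and \eqref{eqGrowth} we have $D\psi_u=a\psi_u=O(r^{1/2-\tau})$, which lies in $L^2$ since $\tau>\frac32$. Likewise \eqref{eqDecay} shows that $\cR\psi_u\in L^2$ and $\psi_u^\dagger\cR\psi_u\in L^1$. Therefore $W(\phi,\psi_u)$ is continuous in $\phi\in\cH$. It vanishes for $\phi\in C^\infty_c$ by Proposition \ref{propWitten}, and so for all $\phi\in\cH$. Since also $W(\phi,\phi)=0$, we may assume that $\phi=0$.

As $w(\psi_u,\psi_u)$ is real, Stokes' theorem gives
\[
W(\psi_u,\psi_u)=\lim_{\rho\to\infty}\int_{\{r=\rho\}}\re\bigl(i\psi_u^\dagger\theta\wedge a\psi_u\bigr).
\]
The spheres have area $O(\rho^2)$, so errors of size $O(r^{1-2\tau})$ in the integrand do not affect the limit. In particular, we may replace $\theta$ by $\mr\theta$ and drop the remainder in \eqref{eqExpansion}. Let $*$ be the Hodge star of $b$. From $\mr\theta^n\wedge\mr\theta^j=\epsilon_{njm}\,{*\mr\theta^m}$ and \eqref{eqPauli} we get
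\[
i\mr\theta\wedge a=\bigl(i\epsilon_{kjm}a_{jk}+a_{jm}\sigma_j-a_{jj}\sigma_m\bigr)\,{*\mr\theta^m}.
\]
By \eqref{eqModel}, $\psi_u^\dagger\psi_u=V_u$ and $\psi_u^\dagger\sigma_j\psi_u=\mr\nabla_jV_u$ for large $r$, and these quantities are real. Up to a negligible error, the coefficient of $*\mr\theta^m$ in the integrand is thus
\[
\tfrac14\bigl(-V_u\,\epsilon_{kjm}\epsilon_{kpq}\mr\nabla_qe_{pj}-h_{jm}\mr\nabla_jV_u+h_{jj}\mr\nabla_mV_u\bigr).
\]
Since $-\epsilon_{kjm}\epsilon_{kpq}\mr\nabla_qe_{pj}=\mr\nabla_je_{mj}-\mr\nabla_me_{jj}$, this is $\frac14\bU(V_u)(\mr f_m)$. The first equality follows. The second holds because $H$ is linear.
\end{proof}

\section{The existence of a solution to the Witten equation}\label{secExistence}

This section contains the analytic part of the proof. Its first step is the familiar cutoff argument for the essential self-adjointness of Dirac operators on complete manifolds, cf. \cite{Chernoff}.

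\begin{proposition}\label{propIso}
If the dominant energy condition holds, then $\cD:\cH\to L^2$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Step 1. The operator $L=\cD_0-\frac32$ is an isomorphism from $\cH$ to $L^2$.} Skew-symmetry gives $\|L\phi\|^2=\|\cD_0\phi\|^2+\frac94\|\phi\|^2$. By \eqref{eqBochner} and \eqref{eqSplit},
\[
\|D\phi\|\leq\|\cD\phi\|\leq\|\cD_0\phi\|+C\|\phi\|.
\]
Hence $L$ is bounded below, so it is injective and has closed range.

Let $\xi\in L^2$ be orthogonal to the range. Then $\cD_0\xi=-\frac32\xi$ weakly. This is a first order elliptic system with $C^1$ coefficients, so $\xi\in H^1_{loc}$ by interior regularity. If $0\leq\zeta\leq1$ is Lipschitz with compact support, then $\zeta\xi\in\cH$, and skew-symmetry yields
\[
0=\re\int_M(\zeta\xi)^\dagger\cD_0(\zeta\xi)\,d\mu^g\leq-\tfrac32\|\zeta\xi\|^2+\sup|d\zeta|\,\|\xi\|^2.
\]
As $M$ is complete, we can let $\zeta\nearrow1$ with $\sup|d\zeta|\to0$. Thus $\xi=0$.

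\smallskip

\emph{Step 2. It suffices to show that $\cD$ is injective.} By \eqref{eqSplit}, $L-\cD$ is multiplication by $\frac12(\tr^gK-3)$. This continuous function tends to zero at infinity, so $L-\cD:\cH\to L^2$ is compact by Rellich's lemma. The Fredholm alternative therefore applies to $\cD$.

\smallskip

\emph{Step 3. The operator $\cD$ is injective.} Suppose that $\cD\phi=0$ for a nonzero $\phi\in\cH$. By \eqref{eqBochner}, $\phi$ is parallel, so it vanishes nowhere. The eigenvalues of $\kappa(\partial_r)$ are $\pm|K(\partial_r,\cdot)|_g=\pm(1+o(1))r^{-1}$. For large $r$, \eqref{eqRule1} then gives
\[
\partial_r|\phi|^2=\phi^\dagger\kappa(\partial_r)\phi\geq-2r^{-1}|\phi|^2.
\]
Consequently $|\phi|^2\geq c\,r^{-2}$ for some $c>0$ and all large $r$. This contradicts $\phi\in L^2$.
\end{proof}

Since $\cD\psi_u\in L^2$, there is a unique $\phi_u\in\cH$ with $\cD(\psi_u+\phi_u)=0$. It depends linearly on $u$. We may thus write
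\begin{equation}\label{eqPsi}
\psi_u+\phi_u=\Psi u,
\end{equation}
where $\Psi$ is a function on $M$ with values in the complex $2\times2$ matrices.

\section{Positivity of the mass}\label{secPositivity}

We can now prove the first assertion of Theorem \ref{thMain}.

\begin{theorem}\label{thPositivity}
Under the hypotheses of Theorem \ref{thMain}, for every $u\in\bC^2$ we have
\begin{equation}\label{eqMassFormula}
4\pi\,u^\dagger(E+P_j\sigma_j)u=\int_M\Bigl(|D(\Psi u)|^2+(\Psi u)^\dagger\cR\,(\Psi u)\Bigr)\,d\mu^g.
\end{equation}
In particular, $E\geq|\vec P|$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{propMass} with $\phi=\phi_u$ and use $\cD(\Psi u)=0$. The right hand side of \eqref{eqMassFormula} is nonnegative because $\cR\geq0$. Hence both eigenvalues $E\pm|\vec P|$ of the matrix $E+P_j\sigma_j$ are nonnegative.
\end{proof}

\section{Rigidity}\label{secRigidity}

It remains to treat the case of vanishing energy. Our sign convention is that an immersion $Y$ with future unit normal $N$ has second fundamental form $\langle dN,dY\rangle$, which equals $b$ for the unit hyperboloid.

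\begin{theorem}\label{thRigidity}
If the hypotheses of Theorem \ref{thMain} hold and $E=0$, then $(M,g)$ embeds isometrically into Minkowski spacetime as an entire spacelike graph with second fundamental form $K$.
\end{theorem}

\begin{proof}
By Theorem \ref{thPositivity} we have $\vec P=0$, and then \eqref{eqMassFormula} shows that every $\Psi u$ is parallel. If $u\neq0$, then $\psi_u\notin L^2$ by \eqref{eqGrowth}. In view of \eqref{eqPsi}, $\Psi u$ is not identically zero, and so it vanishes nowhere. Thus $\Psi$ is invertible. Its determinant is constant because $d\Psi=-A\Psi$ and $\tr A=0$. After multiplying $\Psi$ by a constant we may assume that $\det\Psi=1$.

The product rules \eqref{eqRule2} and \eqref{eqRule1} now give
\[
d(\Psi^\dagger\theta\Psi)=0,\qquad d(\Psi^\dagger\Psi)=\Psi^\dagger\kappa\Psi.
\]
So there is a map $Y$ from the universal cover $\widetilde M$ to the Hermitian matrices with
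\[
dY=\Psi^\dagger\theta\Psi.
\]
Put $N=\Psi^\dagger\Psi>0$. At each point, the Lorentz transformation $Z\mapsto\Psi^\dagger Z\Psi$ takes the orthonormal basis $1,\sigma_j$ to $N,dY(f_j)$. Hence $Y$ is an isometric immersion with future unit normal $N$. Its second fundamental form is $K$, since $dN(f_j)=K_{jk}\,dY(f_k)$.

Write $Y=y^0+y^j\sigma_j$. The map $y=(y^1,y^2,y^3):\widetilde M\to\bR^3$ pulls the Euclidean metric back to $g+dy^0\otimes dy^0\geq g$. As $g$ is complete, $y$ is a covering map, and therefore a diffeomorphism. Thus $Y$ embeds $\widetilde M$ as a graph over $\bR^3$.

Finally, let $M$ be the original manifold, before any passage to a double cover. Its subset $\{r\geq R+1\}$ is simply connected, so the preimage of this set in $\widetilde M\cong\bR^3$ consists of one copy for each element of $\pi_1(M)$. The copies are disjoint, closed and noncompact, and each has compact boundary. The complement of a compact subset of $\bR^3$ has only one unbounded component, so there is only one copy. Hence $\widetilde M=M$.
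\end{proof}

\appendix

\section{Two local computations}\label{appLocal}

\begin{lemma}\label{lemCurvature}
The 2-form $F=dA+A\wedge A$ satisfies $\theta\wedge F=\frac i2(\mu-J_j\sigma_j)\,d\mu^g$.
\end{lemma}

\begin{proof}
We have
\[
F=(d\Gamma+\Gamma\wedge\Gamma)+\tfrac14\kappa\wedge\kappa-\tfrac12(d\kappa+\Gamma\wedge\kappa+\kappa\wedge\Gamma).
\]
Let $R_{pqjk}=g(R(f_p,f_q)f_k,f_j)$, so that $R_{pqpq}=\scal^g$. By \eqref{eqCommutator} and Cartan's second structure equation,
\[
F(f_p,f_q)=\tfrac14G_{pqjk}\sigma_j\sigma_k-\tfrac12(\nabla_pK_{qk}-\nabla_qK_{pk})\sigma_k,
\]
where $G_{pqjk}=R_{pqjk}+K_{pj}K_{qk}-K_{qj}K_{pk}$. The coefficient of $d\mu^g$ in $\theta\wedge F$ is therefore
\[
\tfrac12\epsilon_{mpq}\sigma_mF(f_p,f_q)
=\tfrac i8\epsilon_{mpq}\epsilon_{njk}G_{pqjk}\,\sigma_m\sigma_n-\tfrac12\epsilon_{mpq}\nabla_pK_{qk}\,\sigma_m\sigma_k.
\]
In the first term the coefficient of $\sigma_m\sigma_n$ is symmetric in $m$ and $n$, since $G_{pqjk}=G_{jkpq}$. So this term equals $\frac i4G_{pqpq}=\frac i2\mu$. In the second term we insert \eqref{eqPauli}. The part containing $\delta_{mk}$ vanishes because $K$ is symmetric, and the rest is
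\[
-\tfrac i2\epsilon_{mpq}\epsilon_{mkn}\nabla_pK_{qk}\,\sigma_n=-\tfrac i2(\nabla_kK_{nk}-\nabla_nK_{kk})\sigma_n=-\tfrac i2J_n\sigma_n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemExpansion}
For the frames chosen in Section \ref{secModel}, the difference $A-\mr A$ has the expansion \eqref{eqExpansion}.
\end{lemma}

\begin{proof}
Components refer to the frame $\mr f_j$, and $\simeq$ denotes equality up to $O(r^{-2\tau})$. We have $f_k=B\mr f_k$, where $B\simeq1-\frac12e$ and $\mr\nabla B\simeq-\frac12\mr\nabla e$. Since $K=b+e+\eta$, it follows that $K(\mr f_j,f_k)\simeq\delta_{jk}+\frac12h_{jk}$. For the model $\mr\kappa=\mr\theta$, so
\[
(\kappa-\mr\kappa)(\mr f_j)\simeq\tfrac12h_{jk}\sigma_k.
\]
Next, write $\nabla=\mr\nabla+T$. Then
\[
\nabla_{\mr f_j}f_q=B\,\mr\nabla_{\mr f_j}\mr f_q+(\mr\nabla_jB)\mr f_q+T(\mr f_j,f_q).
\]
Take the $g$-inner product with $f_p$. The first term gives exactly $\mr\omega_{pq}(\mr f_j)$, because $g(B\,\cdot,B\,\cdot)=b$. Up to $O(r^{-2\tau})$, the second gives $-\frac12\mr\nabla_je_{pq}$, and by the Koszul formula the third gives $\frac12(\mr\nabla_je_{pq}+\mr\nabla_qe_{pj}-\mr\nabla_pe_{qj})$. Hence
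\[
(\omega_{pq}-\mr\omega_{pq})(\mr f_j)\simeq\tfrac12(\mr\nabla_qe_{pj}-\mr\nabla_pe_{qj}).
\]
As $\Gamma=\frac i4\epsilon_{kpq}\omega_{pq}\sigma_k$, we obtain $(\Gamma-\mr\Gamma)(\mr f_j)\simeq\frac i4\epsilon_{kpq}\mr\nabla_qe_{pj}\,\sigma_k$. The claim follows from $A-\mr A=(\Gamma-\mr\Gamma)-\frac12(\kappa-\mr\kappa)$.
\end{proof}

\begin{thebibliography}{BHKKZ}

\bibitem[AD98]{AD}
L.~Andersson and M.~Dahl, \emph{Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. \textbf{16} (1998), 1--27.

\bibitem[BaC03]{BC}
R.~Bartnik and P.~T. Chru\'sciel, \emph{Boundary value problems for Dirac-type equations, with applications}, arXiv:math/0307278.

\bibitem[Bay13]{Bayard}
P.~Bayard, \emph{On the spinorial representation of spacelike surfaces into 4-dimensional Minkowski space}, J. Geom. Phys. \textbf{74} (2013), 289--313.

\bibitem[BeC96]{BeigChrusciel}
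R.~Beig and P.~T. Chru\'sciel, \emph{Killing vectors in asymptotically flat space-times. I}, J. Math. Phys. \textbf{37} (1996), 1939--1961.

\bibitem[BHKKZ]{BHKKZ}
H.~Bray, S.~Hirsch, D.~Kazaras, M.~Khuri, and Y.~Zhang, \emph{Spacetime harmonic functions and applications to mass}, arXiv:2102.11421.

\bibitem[Che73]{Chernoff}
P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem[CH03]{CH}
P.~T. Chru\'sciel and M.~Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem[CJL04]{CJL}
P.~T. Chru\'sciel, J.~Jezierski, and S.~\L\k{e}ski, \emph{The Trautman-Bondi mass of hyperboloidal initial data sets}, Adv. Theor. Math. Phys. \textbf{8} (2004), 83--139.

\bibitem[DS15]{DS}
M.~Dahl and A.~Sakovich, \emph{A density theorem for asymptotically hyperbolic initial data satisfying the dominant energy condition}, arXiv:1502.07487.

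\bibitem[Fri98]{Friedrich}
T.~Friedrich, \emph{On the spinor representation of surfaces in Euclidean 3-space}, J. Geom. Phys. \textbf{28} (1998), 143--157.

\bibitem[HJZ24]{HJZ}
S.~Hirsch, H.~C. Jang, and Y.~Zhang, \emph{Rigidity of asymptotically hyperboloidal initial data sets with vanishing mass}, arXiv:2411.07357.

\bibitem[HKLZ26]{HKLZ}
S.~Hirsch, M.~Khuri, M.~Lesourd, and Y.~Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem[Lun23]{Lundberg}
D.~Lundberg, \emph{On Jang's equation and the positive mass theorem for asymptotically hyperbolic initial data sets with dimensions above three and below eight}, arXiv:2309.11330.

\bibitem[Mae06]{Maerten}
D.~Maerten, \emph{Positive energy-momentum theorem for AdS-asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e \textbf{7} (2006), 975--1011.

\bibitem[Min89]{MinOo}
M.~Min-Oo, \emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds}, Math. Ann. \textbf{285} (1989), 527--539.

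\bibitem[Nar10]{Nardmann}
M.~Nardmann, \emph{A remark on the rigidity case of the positive energy theorem}, arXiv:1004.5430.

\bibitem[Nes81]{Nester}
J.~M. Nester, \emph{A new gravitational energy expression with a simple positivity proof}, Phys. Lett. A \textbf{83} (1981), 241--242.

\bibitem[PT82]{PT}
T.~Parker and C.~H. Taubes, \emph{On Witten's proof of the positive energy theorem}, Comm. Math. Phys. \textbf{84} (1982), 223--238.

\bibitem[RT84]{RT}
O.~Reula and K.~P. Tod, \emph{Positivity of the Bondi energy}, J. Math. Phys. \textbf{25} (1984), 1004--1008.

\bibitem[Sak21]{Sakovich}
A.~Sakovich, \emph{The Jang equation and the positive mass theorem in the asymptotically hyperbolic setting}, Comm. Math. Phys. \textbf{386} (2021), 903--973.

\bibitem[SY79]{SY1}
R.~Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

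\bibitem[SY81]{SY2}
R.~Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem[Sen81]{Sen}
A.~Sen, \emph{On the existence of neutrino ``zero-modes'' in vacuum spacetimes}, J. Math. Phys. \textbf{22} (1981), 1781--1786.

\bibitem[Sti35]{Stiefel}
E.~Stiefel, \emph{Richtungsfelder und Fernparallelismus in $n$-dimensionalen Mannigfaltigkeiten}, Comment. Math. Helv. \textbf{8} (1935), 305--353.

\bibitem[Tsa26]{Tsang}
T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem[Wan01]{Wang}
X.~Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{57} (2001), 273--299.

\bibitem[Wit81]{Witten}
E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem[Zha04]{Zhang}
X.~Zhang, \emph{A definition of total energy-momenta and the positive mass theorem on asymptotically hyperbolic 3-manifolds. I}, Comm. Math. Phys. \textbf{249} (2004), 529--548.

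\end{thebibliography}

\end{document}
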